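# A one-page proof of the Marceca–Romero spectral deviation bound, without the log log factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marceca and Romero estimated how far the number of eigenvalues above δ of a time-frequency concentration operator can be from the volume of its domain, uniformly in δ. We give a short, self-contained proof. It evaluates two elementary operator inequalities at coherent states, and it measures a neighbourhood of the boundary with Tonelli's theorem. It gives the full theorem, including the stated dependence on every parameter, and removes the log log factor.

## 1. The theorem

Let $g\in L^2(\mathbb R^d)$ with $\|g\|_2=1$. For $z=(x,\xi)\in\mathbb R^{2d}$ put
$$
g_z(t)=g(t-x)e^{2\pi i\xi\cdot t},\qquad V_gf(z)=\langle f,g_z\rangle .
$$
For a compact set $\Omega\subset\mathbb R^{2d}$, Daubechies' concentration operator [Da] is
$$
Lf=\int_\Omega\langle f,g_w\rangle\,g_w\,dw .
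$$
For $\delta\in(0,1)$, let $N(\delta)$ be the number of eigenvalues of $L$ greater than $\delta$, counted with multiplicity. Put
$$
\tau=\max\Big\{\frac1\delta,\frac1{1-\delta}\Big\}\ge2,\qquad P=\mathcal H^{2d-1}(\partial\Omega).
$$
Following [MR], we say that $\Omega$ has *regular boundary at scale $\eta>0$, with constant $\kappa>0$*, if
$$
\mathcal H^{2d-1}\big(\partial\Omega\cap B_r(y)\big)\ge\kappa r^{2d-1}\qquad(y\in\partial\Omega,\ 0<r\le\eta).\tag{R}
$$
The window satisfies the *Gelfand–Shilov condition* with parameters $\beta\ge1/2$ and $C_g,A>0$ if
$$
|V_gg(z)|\le C_gA^j\,j!^{\beta}\,(1+|z|)^{-j}\qquad(z\in\mathbb R^{2d},\ j=0,1,2,\dots).\tag{GS}
$$

**Theorem 1.** *Assume (R) and (GS). For every $\delta\in(0,1)$,*
$$
\big|N(\delta)-|\Omega|\big|\le C_d^{\beta}\,C_g^{1/2}A^{3d+2}\;\frac P\kappa\,(\log\tau)^\beta\Big(1+\frac{(\log\tau)^{(2d-1)\beta}}{\eta^{2d-1}}\Big),\tag{1}
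$$
*where $C_d$ depends only on $d$.*

### Previous results

For fixed $\delta$ and dilated domains, the leading asymptotics of $N(\delta)$ go back to Ramanathan and Topiwala [RT]. De Mari, Feichtinger and Nowak [DFN] determined the order of the number of intermediate eigenvalues, and Oldfield [O] found the second asymptotic term. For a fixed domain, comparing $\operatorname{tr}L$ with $\operatorname{tr}L^2$ gives a deviation $O_g(\tau P)$ [AGR].

The main theorem of Marceca and Romero [MR, Theorem 1.1] is (1) with the additional factor $\log(1+\log\tau)$ on the right. That factor is at least $\log(1+\log2)>1/2$, and $2\le4^\beta$. **Hence Theorem 1 implies their theorem at full strength.**

Their proof estimates the Schatten $p$-quasinorms of a Hankel operator as $p\to0$. It uses Pool's inequality for twisted convolution, a weighted Hölder inequality, the coarea formula, Caraballo's theorem on level sets of distance functions, and an estimate for functions of bounded variation.

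Marceca, Romero, Speckbacher and Valentini [MRSV] recently extended the method to reproducing kernel Hilbert spaces. They control neighbourhoods of the boundary by a covering argument. Their proof still goes through Schatten quasinorms of Hankel operators, and their bound retains the log log factor [MRSV, Corollary 2.3]. These are the best bounds and the simplest proofs that I know of for general windows and domains.

### What is new

The proof in Section 2 uses none of this machinery and no lemma from those papers. It needs only the isometry property of $V_g$, the spectral theorem for compact operators, and Tonelli's theorem.

The removal of the log log factor also appears to be new. Section 3, which is not needed for Theorem 1, records two further improvements that follow from the same argument.

### Credit for the ingredients

Evaluating spectral functions at coherent states is the idea behind Berezin's inequality [Be], and [MR] applies it to the Hankel operator. Step 1 below can be viewed as a continuous, pointwise relative of Israel's counting lemma [I], [MRS, §3]. The function $\rho$ in that step is a thresholded version of the accumulated spectrogram of [AGR]. Related pointwise estimates appear in [RS, Proposition 5.3] and [DL, §2]. The volume bound in Step 2 is of a standard kind; compare [MRSV, §3].

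## 2. Proof of Theorem 1

We may assume that $\Omega\ne\emptyset$ and $P<\infty$. Write
$$
\Theta=|V_gg|^2,\qquad D(z)=\operatorname{dist}(z,\partial\Omega).
$$
Plancherel's theorem in $\xi$ and a change of variables give, respectively, the standard identities [G, Chapter 3]
$$
\int_{\mathbb R^{2d}}|\langle f,g_w\rangle|^2\,dw=\|f\|_2^2,\qquad|\langle g_z,g_w\rangle|^2=\Theta(w-z).\tag{2}
$$
Since $\langle Lf,f\rangle=\int_\Omega|\langle f,g_w\rangle|^2dw$, we have $0\le L\le I$. Summing over an orthonormal basis gives $\operatorname{tr}L=|\Omega|$, so $L$ is compact.

### Step 1. The density of eigenfunctions is close to $1_\Omega$ away from the boundary

Let $h_1,\dots,h_{N(\delta)}$ be orthonormal eigenfunctions for the eigenvalues greater than $\delta$. Let $Q$ be the orthogonal projection onto their span, and put
$$
\rho(z)=\langle Qg_z,g_z\rangle=\sum_{i=1}^{N(\delta)}|\langle h_i,g_z\rangle|^2 .
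$$
Then $0\le\rho\le1$, and $\int\rho=N(\delta)$ by (2). Checking on each eigenspace of $L$, we see that
$$
\delta\,Q\le L,\qquad(1-\delta)(I-Q)\le I-L .
$$
Evaluate both inequalities at $g_z$ and use (2):
$$
\delta\,\rho(z)\le\int_\Omega\Theta(w-z)\,dw,\qquad(1-\delta)\big(1-\rho(z)\big)\le\int_{\Omega^c}\Theta(w-z)\,dw .\tag{3}
$$
Use the first when $z\notin\Omega$ and the second when $z\in\Omega$. In either case, for each $w$ in the domain of integration, the segment $[z,w]$ meets $\partial\Omega$, so $|w-z|\ge D(z)$. Therefore
$$
|\rho(z)-1_\Omega(z)|\le\min\Big\{1,\ \tau\int_{|w|\ge D(z)}\Theta(w)\,dw\Big\}.\tag{4}
$$

### Step 2. The set of points near the boundary has small volume

Let $r>0$. If $D(z)<r$, then $B_{2r}(z)\supset B_r(y)$ for some $y\in\partial\Omega$. By (R) and Tonelli's theorem,
$$
\kappa\min\{r,\eta\}^{2d-1}\,\big|\{D<r\}\big|\le\int_{\mathbb R^{2d}}\mathcal H^{2d-1}\big(\partial\Omega\cap B_{2r}(z)\big)\,dz=P\,|B_{2r}(0)| .
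$$
With $b_d=|B_2(0)|$, this reads
$$
\big|\{D<r\}\big|\le b_d\,\frac P\kappa\,v(r),\qquad\text{where }\ v(r)=r\max\{1,r/\eta\}^{2d-1}.\tag{5}
$$
The function $v$ is increasing, and $v(ar)\le a^{2d}v(r)$ for $a\ge1$.

### Step 3. Integration

Let $s>2d$, and suppose that
$$
R=\Big(\tau\int_{\mathbb R^{2d}}|w|^s\,\Theta(w)\,dw\Big)^{1/s}
$$
is finite. By Markov's inequality, the right side of (4) is at most $\min\{1,(R/D(z))^s\}$. The layer-cake formula and (5) now give
$$
\big|N(\delta)-|\Omega|\big|\le\int|\rho-1_\Omega|\le\int_0^1\big|\{D<Rt^{-1/s}\}\big|\,dt\le b_d\,\frac P\kappa\,v(R)\int_0^1t^{-2d/s}\,dt .
$$
Thus, for any window with a finite moment of order $s>2d$,
$$
\big|N(\delta)-|\Omega|\big|\le\frac{s}{s-2d}\;b_d\,\frac P\kappa\,v(R).\tag{6}
$$

### Step 4. Choose $s$ of order $\log\tau$

Below, $C_d\ge1$ depends only on $d$ and may change from line to line. Since $\beta\ge1/2$, any constant depending only on $d$ can be absorbed into $C_d^\beta$. Put $A_+=\max\{1,A\}$. As $V_gg(0)=1$, condition (GS) with $j=0$ gives $C_g\ge1$.

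Take
$$
n=\lceil12d\log\tau\rceil,\qquad s=2n,\qquad k=n+d+1 .
$$
Since $\tau\ge2$, we have $8d\le n\le14d\log\tau$ and $k\le5n/4$. By (GS) with $j=k$, and $k!\le k^k$,
$$
|w|^{2n}\,\Theta(w)\le C_g^2\,(A_+k^\beta)^{2k}\,(1+|w|)^{-2d-2}.
$$
The last factor is integrable on $\mathbb R^{2d}$, and $\tau^{1/(2n)}\le e$. Hence
$$
R\le C_d\,C_g^{1/n}\,(A_+k^\beta)^{k/n}.
$$
From $k\le2n\le2^n$ we get $k^{k/n}=k\cdot k^{(d+1)/n}\le2^{d+2}n$. Consequently
$$
R\le K(\log\tau)^\beta,\qquad\text{where }\ K=C_d^\beta\,C_g^{1/(8d)}A_+^{5/4}\ge1 .
$$
Insert this into (6), using $s/(s-2d)\le2$ and $v(Kr)\le K^{2d}v(r)$:
$$
\big|N(\delta)-|\Omega|\big|\le C_d^\beta\,C_g^{1/4}A_+^{5d/2}\;\frac P\kappa\;v\big((\log\tau)^\beta\big).
$$
Since $v(r)\le r\big(1+(r/\eta)^{2d-1}\big)$, this gives (1) once we check that
$$
A_+^{5d/2}\le C_d^\beta\,C_g^{1/4}A^{3d+2}.
$$
For $A\ge1$ this is clear. For $A<1$ the left side equals $1$. In that case (GS) with $z=0$ and $j=12d+8$ gives $1\le C_gA^{12d+8}(12d+8)!^\beta$, and we take fourth roots. ∎

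## 3. Complements

### 3.1 Sharpness

Let $d=1$ and $g(t)=2^{1/4}e^{-\pi t^2}$. Then $\Theta(w)=e^{-\pi|w|^2}$, and (GS) holds with $\beta=1/2$. A disc of radius $r$ satisfies (R) with $\eta=r$ and $\kappa=2$. For this disc, [MR, §4.3] gives absolute constants $c,C>0$ such that
$$
N(\delta)-\pi r^2\ge c\,r\sqrt{\log(1/\delta)}\qquad\text{whenever }\ C\le\sqrt{\log(1/\delta)}\le r .
$$
For $\delta\le1/2$ in this range, Theorem 1 gives the matching upper bound. So (1) is sharp there up to a constant factor. I make no claim of optimality when $(\log\tau)^\beta$ is much larger than $\eta$.

### 3.2 Windows with polynomial decay

The second theorem of Marceca and Romero [MR, Theorem 1.4] is the following estimate, up to the dimensional constant, with the additional factor $(\log(\tau G))^{(s-1)/(2d+s-1)}$. That factor is also unnecessary.

**Theorem 2.** *Assume (R) with $\eta\le1$. Let $s\ge1$, and suppose that $G=\int(1+|w|)^s\,\Theta(w)\,dw$ is finite. Then*
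$$
\big|N(\delta)-|\Omega|\big|\le(1+b_d)\,P\,(\tau G)^{\frac{2d}{2d+s-1}}\,\big(\kappa\eta^{2d-1}\big)^{-\frac{s-1}{2d+s-1}} .
$$

*Proof.* Here we use one more standard fact:
$$
\int|1_\Omega(z+w)-1_\Omega(z)|\,dz\le P\,|w| .
$$
It is the translation estimate for functions of bounded variation, together with the fact that the total variation of $1_\Omega$ is at most $P$ [AFP, Chapter 3].

By (3),
$$
|\rho(z)-1_\Omega(z)|\le\tau\int_{|w|\ge D(z)}|1_\Omega(z+w)-1_\Omega(z)|\,\Theta(w)\,dw .
$$
Let $r\ge0$. Use this bound where $D\ge r$, and the bound $1$ where $D<r$. Integrating in $z$ gives
$$
\big|N(\delta)-|\Omega|\big|\le\big|\{D<r\}\big|+\tau P\int_{|w|\ge r}|w|\,\Theta(w)\,dw\le\big|\{D<r\}\big|+P\tau G\,(1+r)^{1-s}.
$$
Put $a=\kappa\eta^{2d-1}$, $r_0=(a\tau G)^{1/(2d+s-1)}$ and $X=r_0^{2d}/a=\tau G\,r_0^{1-s}$. The claimed bound is $(1+b_d)PX$.

If $r_0\ge1$, take $r=r_0$. The first term is at most $b_dPX$ by (5), and the second is at most $PX$. If $r_0<1$, take $r=0$, which gives $P\tau G\le PX$. ∎

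### 3.3 The Gaussian window on a square

Let $g$ be the Gaussian of §3.1, let $\Omega\subset\mathbb R^2$ be a square of area $c$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $L$. Kulikov [K, §1.2] proved that, for some absolute constant $\gamma>0$,
$$
1-\lambda_n<\exp\big(-\gamma(\sqrt c-\sqrt n)^2\big)
$$
when $c$ is large and $n<c-c^{0.99}$. The next statement gives this with $\gamma=\pi/16$ for all $1\le n\le c-8\sqrt c$, since then $\sqrt c-\sqrt n\ge4$.

**Proposition 3.** *If $n\ge1$ and $\sqrt n+2<\sqrt c$, then*
$$
1-\lambda_n<\exp\Big(-\frac\pi4\big(\sqrt c-\sqrt n-2\big)^2\Big).
$$

*Proof.* Put $a=\sqrt n+2$, $r=(\sqrt c-a)/2$ and $\delta=1-e^{-\pi r^2}$. The set $S=\{z\in\Omega:D(z)\ge r\}$ is a square of side $a$. On $S$ we have $D=r+u$, where $u(z)=\operatorname{dist}(z,\partial S)$.

Since $\int_{|w|\ge t}\Theta=e^{-\pi t^2}$, the second inequality in (3) gives
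$$
1-\rho\le e^{\pi r^2-\pi(r+u)^2}\le e^{-\pi u^2}\qquad\text{on }S .
$$
Splitting $S$ according to the nearest side, we obtain
$$
N(\delta)\ge\int_S\rho\ge a^2-4a\int_0^\infty e^{-\pi t^2}dt=a(a-2)\ge n .
$$
Hence $\lambda_n>\delta$. ∎
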